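\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\title[Twisted eigenvalues and convexity]{A convexity proof of the isoperimetric inequality for twisted eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{twisted} eigenvalue $\lambda_1^g(\Omega)$ is the least Rayleigh quotient in $H^1_0(\Omega)$ under orthogonality to a function $g$. Salato and Zucco proved that, among bounded open sets $\Omega\subset\R^d$ and functions $\alpha\le g\le 1$, the product $|\Omega|^{2/d}\lambda_1^g(\Omega)$ is minimized exactly by two disjoint balls with a specific measure ratio and a \emph{bang-bang} function $g$. We give a short proof of their full theorem, including uniqueness, rigidity and the boundary identity for the optimal eigenfunction.

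We fix the eigenvalue and minimize the measure. The positive and negative parts of an eigenfunction can then be estimated separately, and what remains is a \emph{strictly convex} problem in two real variables. No nodal domain theorem, shape derivative or Bessel function identity is needed. The proof also improves the lower bound on the measure ratio from $\alpha^{d/(d-1)}$ to $\alpha^{d/(d+1)}$, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonality constraint can change the optimal shape for an eigenvalue. When it forces the eigenfunctions to change sign, two phases compete for the available measure, and the ball gives way to a pair of balls. This happens for the second Dirichlet eigenvalue, and for the \emph{twisted} eigenvalue that Barbosa and B\'erard \cite{bb} introduced to study surfaces of constant mean curvature. Symmetrization explains why each phase is round. The harder question is how the two phases share the measure, and our aim is to show that convexity answers it.

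Let $d\ge2$, let $\mathcal O$ be the class of non-empty bounded open subsets of $\R^d$, and for $0<\alpha\le1$ let
\[
L^\infty_\alpha:=\{g\in L^\infty(\R^d):\ \alpha\le g\le 1\ \text{a.e.}\}.
\]
For $\Omega\in\mathcal O$ and $g\in L^\infty_\alpha$, the \emph{first twisted eigenvalue} is
\[
\lambda_1^g(\Omega):=\min\left\{\frac{\int_\Omega|\nabla u|^2\,dx}{\int_\Omega u^2\,dx}:\ u\in H^1_0(\Omega)\setminus\{0\},\ \int_\Omega ug\,dx=0\right\},
\]
and the minimizers are called \emph{twisted eigenfunctions}. The product $|\Omega|^{2/d}\lambda_1^g(\Omega)$ does not change when $\Omega$ and $g$ are dilated together. Three inequalities form the background of the problem. In them, $\lambda_1$ and $\lambda_2$ are the first two Dirichlet eigenvalues and $B$ is a ball.
\begin{itemize}
\item The \emph{Faber--Krahn inequality} \cite[Theorem 3.2.1]{h}: the minimum of $|\Omega|^{2/d}\lambda_1(\Omega)$ is $\Lambda:=|B|^{2/d}\lambda_1(B)$.
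\item The \emph{Hong--Krahn--Szego inequality} \cite[Theorem 4.1.1]{h}: the minimum of $|\Omega|^{2/d}\lambda_2(\Omega)$ is $2^{2/d}\Lambda$, attained by two equal balls.
\item The \emph{Freitas--Henrot inequality} \cite{fh}: for $g\equiv1$, the minimum of $|\Omega|^{2/d}\lambda_1^g(\Omega)$ is also $2^{2/d}\Lambda$, attained by two equal balls.
\end{itemize}
Other proofs and extensions of the last inequality are given in \cite{bhmp,chp,gl}. That of Croce, Henrot and Pisante \cite{chp} replaces Bessel functions by a shape derivative and the divergence theorem.

Salato and Zucco \cite[Theorem 1.1]{sz} minimized over both $\Omega$ and $g$. We prove their theorem in the following form.

\begin{thm}[Salato--Zucco inequality]\label{t.main}
For each $0<\alpha\le1$ there is exactly one number $m(\alpha)\in(0,1]$ with the following property. If $\Omega_\alpha=B_+\cup B_-$ is a union of disjoint balls with $|B_-|/|B_+|=m(\alpha)$, and $\chi_\alpha=\alpha\chi_{B_+}+\chi_{\R^d\setminus B_+}$, then
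\begin{equation}\label{iso}
|\Omega|^{\frac2d}\lambda_1^g(\Omega)\ge|\Omega_\alpha|^{\frac2d}\lambda_1^{\chi_\alpha}(\Omega_\alpha)=:\lambda(\alpha)
\quad\text{for all $\Omega\in\mathcal O$, $g\in L^\infty_\alpha$.}
\end{equation}
There is equality if and only if, for some such pair of balls, $\Omega=\Omega_\alpha$ up to a set of capacity zero and $g=\chi_\alpha$ a.e.\ in $\Omega_\alpha$. Furthermore,
\begin{equation}\label{bounds}
m(\alpha)\ge\alpha^{\frac d{d+1}},\qquad \lambda(\alpha)\ge\big(1+\alpha^{\frac d{d+1}}\big)^{\frac2d}\Lambda,
\end{equation}
and every twisted eigenfunction $u$ for $\lambda_1^{\chi_\alpha}(\Omega_\alpha)$ satisfies
\begin{equation}\label{gradient}
|\nabla u|^2=\frac{2\lambda_1^{\chi_\alpha}(\Omega_\alpha)}{d\,|\Omega_\alpha|}\int_{\Omega_\alpha}u^2\,dx
\quad\text{on }\partial B_+\cup\partial B_-.
\end{equation}
\end{thm}

In \cite{sz} the exponent in \eqref{bounds} is $d/(d-1)$, which gives weaker bounds when $\alpha<1$. Our exponent for $m(\alpha)$ is optimal, see Remark~\ref{r.sharp}. As usual, the exception of capacity zero is unavoidable, since removing a point from $\Omega$ does not change $H^1_0(\Omega)$.

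The proof in \cite{sz}, the only one we know for $\alpha<1$, studies the twisted eigenvalue of an \emph{arbitrary} pair of balls. It establishes a nodal domain theorem through Payne's inequality for the buckling eigenvalue, finds the sign of the multiplier in the non-local Euler--Lagrange equation, and computes a shape derivative. Uniqueness then comes from the Mittag-Leffler expansion of a quotient of Bessel functions.

We avoid these steps by scaling the eigenvalue to $1$. The energy
\[
E(v):=\int\big(|\nabla v|^2-v^2\big)\,dx
\]
then satisfies $E(u^+)+E(u^-)=0$ for an eigenfunction $u$. Each term is bounded below by a sharp inequality
\begin{equation}\label{idea}
E(v)\ge f\big(|\{v>0\}|\big)\Big(\int v\,dx\Big)^2,\qquad v\ge0,
\end{equation}
and $g$ enters only through $\int u^-\ge\alpha\int u^+$. This leaves the problem of minimizing $s+t$ under the constraint $f(s)+\alpha^2f(t)\le0$. The key fact is that $f$ is \emph{strictly convex}, which we obtain by testing \eqref{idea} with dilations of its own optimizers. The nodal structure and the simplicity of the optimal eigenvalue come out of the equality case.

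Several ingredients are borrowed. Symmetrizing $u^+$ and $u^-$ separately is also the starting point of \cite{fh,chp,sz}. We prove \eqref{idea} by combining symmetrization with the first radial Neumann eigenvalue of a ball, as Carlen and Loss \cite{cl} did for the sharp Nash inequality. Where $f>0$, inequality \eqref{idea} is a Saint-Venant inequality for the generalized torsional rigidity studied by Bandle and Kohler-Jobin \cite{ban,kj} (see also \cite{cfmw}), but we need it where $f\le0$ as well. Finally, our optimality conditions are those of \cite{sz} in other variables, see Remark~\ref{r.bessel}. What we add is the reduction to a convex problem and the proof of convexity by dilation.

Sections~\ref{s.radial}--\ref{s.proof} prove Theorem~\ref{t.main}, using two classical results stated in Appendix~\ref{app}. In Section~\ref{s.second} the same formulas give the second theorem of Salato and Zucco \cite[Theorem 1.3]{sz}.

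\begin{thm}[From one ball to two equal balls]\label{t.second}
On $(0,1)$ the functions $m(\alpha)$ and $\lambda(\alpha)$ are smooth and have positive derivatives. The pair $(m(\alpha),\lambda(\alpha))$ tends to $(0,\Lambda)$ as $\alpha\to0^+$, and to $(m(1),\lambda(1))=(1,2^{2/d}\Lambda)$ as $\alpha\to1^-$.
\end{thm}

\medskip
\paragraph{\textbf{Notation}}
Balls are open. We write $B(s)$ for the ball of \emph{measure} $s$ centered at the origin, $r(s)$ for its radius and $P(s)=c_d\,s^{1-1/d}$ for its perimeter, so that $r'=1/P$. We set $u^\pm=\max\{\pm u,0\}$. Elements of $H^1_0(\Omega)$ are extended by zero, and integrals without a domain are over $\R^d$.

\section{Preliminary results on radial functions}\label{s.radial}

Let $\psi$ be the solution of
\[
\psi''+\frac{d-1}{r}\psi'+\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
Then $\Psi(x):=\psi(|x|)$ is a smooth solution of $-\Delta\Psi=\Psi$, and every radial solution of $-\Delta z=\omega^2z$ in $B(s)$ is a multiple of $\psi(\omega|x|)$. The function $\psi$ oscillates, so $\psi'$ has a first positive zero $\rho$ (the Bessel zero $j_{d/2,1}$). Since $\psi''(0)=-1/d$, we have $\psi'<0$ in $(0,\rho)$. Let $s_*$ be the measure of a ball of radius $\rho$.

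For $0<s<s_*$ put
\[
h(s):=\psi(r(s)),\qquad M(s):=\int_{B(s)}\big(\Psi-h(s)\big)\,dx=\int_0^sh(\sigma)\,d\sigma-sh(s)>0,
\]
and define
\[
w_s:=\frac{\Psi-h(s)}{M(s)}\,\chi_{B(s)},\qquad f(s):=\frac{h(s)}{M(s)},\qquad\gamma(s):=-\frac{\psi'(r(s))}{M(s)}>0.
\]
The functions $f$ and $\gamma$ are smooth, and $f(s)\to+\infty$ as $s\to0^+$. The function $w_s\in H^1_0(B(s))$ is continuous in $\R^d$ and positive in $B(s)$, where its only critical point is the origin. By construction,
\begin{equation}\label{pde}
-\Delta w_s=w_s+f(s)\ \text{ in }B(s),\qquad
\frac{\partial w_s}{\partial\nu}=-\gamma(s)\ \text{ on }\partial B(s),\qquad
\int w_s\,dx=1.
\end{equation}

\begin{lem}\label{l.identities}
For $0<s<s_*$,
\[
E(w_s)=f(s),\qquad P(s)\gamma(s)=1+sf(s),\qquad f'(s)=-\gamma(s)^2.
\]
\end{lem}
\begin{proof}
The first two identities follow by integrating the equation in \eqref{pde} against $w_s$ and against $1$. Since $M'=-sh'$ and $h'=-M\gamma/P$, we get
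\[
f'=\frac{h'}{M}\,(1+sf)=-\frac{\gamma}{P}\,P\gamma=-\gamma^2.\qedhere
\]
\end{proof}

\section{Estimates of the energy in terms of the measure}\label{s.estimates}

\subsection{Functions of one sign}

We first make \eqref{idea} precise.

\begin{prop}\label{p.one}
Let $v\in H^1(\R^d)$ be non-negative with compact support, and suppose that $s:=|\{v>0\}|\in(0,s_*)$. Then
\[
E(v)\ge f(s)\Big(\int v\,dx\Big)^2,
\]
with equality if and only if $v$ is a translate of $(\int v\,dx)\,w_s$.
\end{prop}
\begin{proof}
Normalize $\int v\,dx=1$ and let $v^*\in H^1_0(B(s))$ be the Schwarz symmetrization of $v$. The function $z:=v^*-w_s\in H^1_0(B(s))$ is radial and has zero mean. By Theorem~\ref{t.bz} and \eqref{pde},
\[
E(v)\ge E(v^*)=E(w_s)+2f(s)\int z\,dx+E(z)=f(s)+E(z).
\]
Let $\omega^2$, with $\omega>0$, be the minimum of the Rayleigh quotient among radial functions of $H^1(B(s))$ with zero mean. A minimizer is a radial Neumann eigenfunction. Indeed, its weak equation holds for radial test functions of zero mean and for constants, hence for all test functions by averaging over rotations. It is therefore a multiple of $\psi(\omega|x|)$ with $\psi'(\omega r(s))=0$, which gives $\omega\ge\rho/r(s)>1$. Thus $E(z)\ge(\omega^2-1)\int z^2\,dx$ is positive unless $z=0$, and the inequality follows.

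In case of equality, $v^*=w_s$ and $\|\nabla v\|_2=\|\nabla v^*\|_2$, so $v$ is a translate of $w_s$ by Theorem~\ref{t.bz}. The converse is in Lemma~\ref{l.identities}.
\end{proof}

\begin{cor}\label{c.zero}
The function $f$ has a unique zero $s_0$. It satisfies $2s_0<s_*$ and $s_0^{2/d}=\Lambda$.
\end{cor}
\begin{proof}
In the half-ball $\{|x|<\rho,\ x_1<0\}$ the function $v=\partial_1\Psi=\psi'(|x|)x_1/|x|$ is positive and solves $-\Delta v=v$, and it vanishes on the boundary. Extended by zero, it has $E(v)=0$. As a half-ball is not a ball, Proposition~\ref{p.one} gives $f(s_*/2)<0$. Since $f(0^+)=+\infty$ and $f'<0$, there is a unique zero $s_0$, and $s_0<s_*/2$. By \eqref{pde}, $w_{s_0}$ is a positive Dirichlet eigenfunction with eigenvalue $1$, so $\lambda_1(B(s_0))=1$.
\end{proof}

\subsection{Convexity and the optimal measures}

One dilation gives both the convexity of $f$ and, in the usual way, a Pohozaev identity.

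\begin{prop}\label{p.convex}
The function $k(s):=c_d\,s^{1+1/d}\gamma(s)$ is strictly decreasing in $(0,s_*)$. In particular, $\gamma$ is strictly decreasing and $f$ is strictly convex. Moreover, with $N(s):=\int w_s^2\,dx$,
\begin{equation}\label{poho}
d\,s\,\gamma(s)^2=(d+2)f(s)+2N(s).
\end{equation}
\end{prop}
\begin{proof}
Let $s,t\in(0,s_*)$. The function $x\mapsto(s/t)\,w_s\big((s/t)^{1/d}x\big)$ has integral $1$ and is positive exactly in $B(t)$. Since $\int|\nabla w_s|^2\,dx=f(s)+N(s)$, Proposition~\ref{p.one} gives
\begin{equation}\label{dilation}
f(t)\le\Big(\frac st\Big)^{1+\frac2d}\big(f(s)+N(s)\big)-\frac st\,N(s).
\end{equation}
The two sides agree at $t=s$, hence so do their derivatives in $t$. As $f'=-\gamma^2$, this is \eqref{poho}.

By Lemma~\ref{l.identities}, $k(s)=s^{2/d}(1+sf(s))$. Multiplying \eqref{dilation} by $t^{1+2/d}$ and adding $t^{2/d}$, we find
\begin{equation}\label{tangent}
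k(t)\le k(s)-\big(sN(s)-1\big)\big(t^{\frac2d}-s^{\frac2d}\big).
\end{equation}
Since $w_s$ is not constant in $B(s)$, the Cauchy--Schwarz inequality gives $sN(s)>(\int w_s\,dx)^2=1$. Hence $k(t)<k(s)$ for $t>s$. It follows that $\gamma$ is strictly decreasing and $f'=-\gamma^2$ is strictly increasing.
\end{proof}

\begin{cor}\label{c.plane}
For $0<\alpha\le1$, the sum $s+t$ has a unique minimum point $(a,b)$ on
\[
K_\alpha:=\big\{(s,t)\in(0,s_*)^2:\ f(s)+\alpha^2f(t)\le0\big\}.
\]
This point satisfies $a+b\le2s_0$ and
\begin{equation}\label{system}
f(a)+\alpha^2f(b)=0,\qquad\gamma(a)=\alpha\gamma(b).
\end{equation}
If $\alpha<1$ then $b<s_0<a$, and if $\alpha=1$ then $a=b=s_0$.
\end{cor}
\begin{proof}
The set $K_\alpha\cap\{s+t\le2s_0\}$ contains $(s_0,s_0)$. It is compact, because $2s_0<s_*$, $f\ge f(2s_0)$ in $(0,2s_0]$ and $f(0^+)=+\infty$. So a minimum point exists, and its sum is at most $2s_0$. At every minimum point the constraint is an equality, since otherwise $s$ could be decreased. The midpoint of two distinct minimum points would violate this by strict convexity, which proves uniqueness. The Lagrange multiplier rule gives $f'(a)=\alpha^2f'(b)$, that is, $\gamma(a)=\alpha\gamma(b)$.

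As $\gamma$ is strictly decreasing, $a>b$ if $\alpha<1$ and $a=b$ if $\alpha=1$. The first equation in \eqref{system} then gives $f(a)<0<f(b)$ in the first case and $f(a)=0$ in the second.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $(a,b)$ be as in Corollary~\ref{c.plane}. We show in four steps that the theorem holds with
\begin{equation}\label{values}
m(\alpha)=b/a,\qquad\lambda(\alpha)=(a+b)^{\frac2d}.
\end{equation}

\smallskip
\emph{Step 1 (the lower bound).}
Let $\Omega\in\mathcal O$ and $g\in L^\infty_\alpha$, dilated so that $\lambda_1^g(\Omega)=1$. We must prove that $|\Omega|\ge a+b$, so we suppose that $|\Omega|\le a+b$ and show that equality holds.

Let $u$ be any twisted eigenfunction. It changes sign because $g>0$. After multiplying it by a non-zero constant we have
\[
s:=|\{u>0\}|\ \ge\ t:=|\{u<0\}|>0,\qquad\int u^+\,dx=1.
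\]
Orthogonality to $g$ gives
\begin{equation}\label{mass}
\beta:=\int u^-\,dx\ge\int gu^-\,dx=\int gu^+\,dx\ge\alpha.
\end{equation}
From $s+t\le|\Omega|\le a+b\le2s_0$ we get $s<s_*$ and $t\le s_0$, so $f(t)\ge0$. By Proposition~\ref{p.one},
\begin{equation}\label{chain}
0=E(u^+)+E(u^-)\ge f(s)+\beta^2f(t)\ge f(s)+\alpha^2f(t).
\end{equation}
Thus $(s,t)\in K_\alpha$, and Corollary~\ref{c.plane} forces $(s,t)=(a,b)$ and $|\Omega|=a+b$.

\smallskip
\emph{Step 2 (rigidity).}
Suppose that $\lambda_1^g(\Omega)=1$ and $|\Omega|=a+b$, and let $u$ be as in Step~1. By \eqref{system}, both inequalities in \eqref{chain} are equalities. We have $\beta=\alpha$: for $\alpha<1$ because $f(b)>0$, and for $\alpha=1$ because $g\equiv1$. The equality case of Proposition~\ref{p.one} now gives
\begin{equation}\label{optimal}
u=w_a(\,\cdot-x_+)-\alpha\,w_b(\,\cdot-x_-),
\end{equation}
where the balls $B_+:=x_++B(a)$ and $B_-:=x_-+B(b)$ are disjoint, since $u^+u^-=0$. Equality in \eqref{mass} means that $g=\alpha$ a.e.\ in $B_+$ and $g=1$ a.e.\ in $B_-$.

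The function \eqref{optimal} is continuous, lies in $H^1_0(\Omega)$ and has no zeros in $U:=B_+\cup B_-$. By Theorem~\ref{t.cap}, $U\setminus\Omega$ has capacity zero. Since $|\Omega|=|U|$, the open set $\Omega\setminus\overline U$ has measure zero and is therefore empty. Hence $\Omega$ lies in the interior of $\overline U$, which is $U$ because $d\ge2$. So $\Omega=U$ up to a set of capacity zero.

\smallskip
\emph{Step 3 (attainment and uniqueness of the ratio).}
Conversely, let $\Omega_\alpha=B_+\cup B_-$ be any union of disjoint balls of measures $a$ and $b$, with centers $x_\pm$. The function \eqref{optimal} satisfies
\[
\int u\chi_\alpha\,dx=\alpha-\alpha=0,\qquad E(u)=f(a)+\alpha^2f(b)=0.
\]
Thus $\lambda_1^{\chi_\alpha}(\Omega_\alpha)\le1$, and Step~1 shows that $\lambda_1^{\chi_\alpha}(\Omega_\alpha)=1$. A change of capacity zero affects neither the eigenvalue nor the measure, by Theorem~\ref{t.cap}. After rescaling, this proves \eqref{iso} and its equality case with the values \eqref{values}. If \eqref{iso} holds for some ratio in $(0,1]$, the corresponding pair of balls is a minimizer, so that ratio is $b/a$ by Step~2.

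\smallskip
\emph{Step 4 (the estimates and the boundary identity).}
Since $b\le s_0\le a$, \eqref{system} and Proposition~\ref{p.convex} give
\begin{equation}\label{ratio}
\alpha=\frac{\gamma(a)}{\gamma(b)}=m(\alpha)^{\frac{d+1}d}\,\frac{k(a)}{k(b)}\le m(\alpha)^{\frac{d+1}d},
\qquad a+b\ge\big(1+m(\alpha)\big)s_0.
\end{equation}
As $s_0^{2/d}=\Lambda$, this proves \eqref{bounds}.

Identity \eqref{gradient} is invariant under dilations, so we take $\Omega_\alpha$ as in Step~3. By Step~2, every twisted eigenfunction is a multiple of \eqref{optimal}. For that function, $|\nabla u|=\gamma(a)=\alpha\gamma(b)$ on both spheres. Add \eqref{poho} at $s=a$ to $\alpha^2$ times \eqref{poho} at $s=b$. The terms in $f$ cancel by \eqref{system}, leaving
\[
d\,(a+b)\,\gamma(a)^2=2\big(N(a)+\alpha^2N(b)\big)=2\int u^2\,dx,
\]
which is \eqref{gradient}.
\end{proof}

\begin{oss}\label{r.sharp}
The function $k$ is bounded above, by \eqref{tangent} with $s=s_0$, and $k(a)\ge k(2s_0)>0$. So \eqref{ratio} also gives $m(\alpha)\le C\alpha^{d/(d+1)}$, with $C$ depending only on $d$. Letting $\alpha\to0^+$ shows that the exponent in the lower bound for $m(\alpha)$ cannot be decreased.
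\end{oss}

\begin{oss}\label{r.bessel}
Up to a common constant factor, $1/f$ and $1/\gamma$ are the functions $r^dJ_{d/2+1}(r)/J_{d/2-1}(r)$ and $r^dJ_{d/2+1}(r)/J_{d/2}(r)$ of \cite{sz}, evaluated at $r=r(s)$. Thus \eqref{system} is the pair of implicit equations found there, and the monotonicity of $\gamma$ is what \cite{sz} derives from the Mittag-Leffler expansion. We have not used these formulas.
\end{oss}

\section{Proof of Theorem~\ref{t.second}}\label{s.second}

\begin{proof}[Proof of Theorem~\ref{t.second}]
By \eqref{tangent}, the positive decreasing function $k$ is concave in the variable $\tau=s^{2/d}$. Therefore
\[
\ell(s):=-\frac{s\gamma'(s)}{\gamma(s)}=1+\frac1d+\frac2d\cdot\frac{\tau}{k}\cdot\Big(-\frac{\mathrm dk}{\mathrm d\tau}\Big)
\]
is positive and non-decreasing. In particular $\gamma'<0$.

\smallskip
\emph{Step 1 (smoothness).}
Every solution $(a,b)\in(0,s_*)^2$ of \eqref{system} is the minimum point of Corollary~\ref{c.plane}. Indeed, for $(s,t)\in K_\alpha$ convexity gives
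\[
0\ge f(s)+\alpha^2f(t)\ge-\gamma(a)^2(s+t-a-b).
\]
At a solution, the Jacobian determinant of \eqref{system} with respect to $(a,b)$ is $\gamma(a)^2(\gamma'(a)+\alpha\gamma'(b))<0$. By the implicit function theorem, $a$ and $b$ are smooth functions of $\alpha\in(0,1)$.

\smallskip
\emph{Step 2 (monotonicity and limits).}
Differentiating the first equation in \eqref{system} and the logarithm of the second, we get
\[
\gamma(a)^2(a'+b')=2\alpha f(b)>0,\qquad\ell(b)\frac{b'}b=\frac1\alpha+\ell(a)\frac{a'}a.
\]
The first relation gives $\lambda'>0$. We also have $b'/b>a'/a$, that is, $m'>0$. This follows from the first relation if $a'\le0$, and from the second and $\ell(a)\ge\ell(b)$ if $a'>0$.

The limits at $\alpha=1$ follow from \eqref{bounds}, $m\le1$ and $a+b\le2s_0$. Given $0<\varepsilon<s_0$, the point $(s_0+\varepsilon,\varepsilon)$ lies in $K_\alpha$ for all small $\alpha$, and then
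\[
\big(1+m(\alpha)\big)s_0\le a+b\le s_0+2\varepsilon.
\]
Hence $m(\alpha)\to0$ and $\lambda(\alpha)\to s_0^{2/d}=\Lambda$ as $\alpha\to0^+$.
\end{proof}

\appendix

\section{Classical auxiliary results}\label{app}

For $v\ge0$, the \emph{Schwarz symmetrization} $v^*$ is the radial non-increasing function whose superlevel sets have the same measures as those of $v$. It has the same $L^1$ and $L^2$ norms as $v$.

\begin{thm}[P\'olya--Szeg\H{o} inequality and its equality case {\cite[Theorem 1.1]{bz}}]\label{t.bz}
Let $v\in H^1(\R^d)$ be non-negative with compact support, and let $s=|\{v>0\}|>0$. Then $v^*\in H^1_0(B(s))$ and $\|\nabla v^*\|_2\le\|\nabla v\|_2$. If equality holds and the set $\{\nabla v^*=0\}\cap\{0<v^*<\operatorname{ess\,sup}v\}$ has measure zero, then $v$ agrees a.e.\ with a translate of $v^*$.
\end{thm}

\begin{thm}[{\cite[Section 3.3]{hp}}]\label{t.cap}
Let $\Omega\subset\R^d$ be open. A function of $H^1(\R^d)$ belongs to $H^1_0(\Omega)$ if and only if its quasi-continuous representative vanishes in $\R^d\setminus\Omega$ outside a set of capacity zero. Sets of capacity zero have Lebesgue measure zero.
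\end{thm}

\end{document}
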